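\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[Thm]{Definition}
\newtheorem{choice}[Thm]{Choice}
\newtheorem{es}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\BM}{H^{\mathrm{BM}}}
\DeclareMathOperator{\Sal}{Sal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nbc}{nbc}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Layers, cones and toric arrangements]{Layers, cones and the integer cohomology of toric arrangements}
\author{Claude}
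\date{Autonomous unpublished manuscript}

\begin{abstract}
Callegaro and Delucchi described the integer cohomology ring of the complement of a complexified toric arrangement through generators and their restrictions to subcomplexes of the toric Salvetti complex. We give a short proof of their theorem, in which each generator is represented by the product of a compact layer and a convex cone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The cohomology ring of the complement of a complex hyperplane arrangement was computed by Orlik and Solomon \cite{OS}. When the hyperplanes are real, the complement has a cellular model due to Salvetti \cite{Sal}, and generators of the cohomology can be written down combinatorially \cite{GR,BZ}. Varchenko and Gelfand \cite{VG} found an elementary counterpart of this theory in the ring of integer functions on the real chambers.

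For toric arrangements, the Betti numbers of the complement are due to Looijenga \cite{Loo} and to De Concini and Procesi \cite{DP}. Toric Salvetti complexes were introduced in \cite{MS,dD12} and used in \cite{dD15} to show that the cohomology has no torsion. The additive structure can also be reached by deletion and restriction \cite{LTY}. Presentations of the ring were obtained in \cite{CDDMP} and \cite{BPP}, in both cases by passing to finite covers. Bibby and Ramsey \cite{BR} build on \cite{BPP} to describe an associated graded ring.

Our subject is the description given by Callegaro and Delucchi in \cite{CD23}, which corrects their earlier work \cite{CD17}. Let $\A$ be an essential complexified arrangement in a torus $T$. Its Salvetti complex $\Sal(\A)$ has subcomplexes $\Sc_{Y,F}$, indexed by a layer $Y$ and a suitable face $F$ of the associated linear arrangement. Their result has three parts.
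\begin{itemize}
\item[(A)] For every layer $L$ and every maximal no-broken-circuit set $S$ at $L$, there is a unique rational class $\omega_{S,L}$ with certain prescribed restrictions to all the $\Sc_{Y,F}$, and this class is integral \cite[Propositions 5.3.4 and 5.3.6]{CD23}.
\item[(B)] Restriction to one $\Sc_{Y,F}$ for each $Y$ embeds $H^*(\Sal(\A);\Z)$ in the direct sum of the cohomology rings of these subcomplexes \cite[Theorem 5.3.5]{CD23}.
\item[(C)] The classes $\omega_{S,L}$ generate $H^*(\Sal(\A);\Z)$ as a module over $H^*(T;\Z)$ \cite[Theorem 5.3.7]{CD23}.
\end{itemize}
They construct the classes over $\Q$, by a double induction that involves quotient arrangements, finite group actions and the Boolean case of the main theorems of \cite{CD17}. Integrality is proved afterwards. The Betti numbers and the absence of torsion are taken as input.

We prove (A), (B) and (C) without any of these tools; see Proposition \ref{prop:A} and Theorems \ref{thm:B} and \ref{thm:C}. The complement projects to the compact torus, and each fiber is the union of the chambers of a real linear arrangement. We define $\omega_{S,L}$ as the dual of the product of the compact part of $L$ with the cone on the positive side of $S$. It is integral by definition. In each fiber the indicator functions of these cones are the Varchenko--Gelfand basis, so the five lemma splits the cohomology into the cohomologies of the layers. This gives (C). On an open set that models $\Sc_{Y,F}$, each inequality that does not come from $Y$ either is redundant or makes the cycle disappear. This gives (A) and (B). Apart from the Varchenko--Gelfand basis, whose short proof we recall, only standard algebraic topology is used.

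The closest earlier method is that of Bazzocchi, Pagaria and Pismataro \cite[\S3]{BPP}. They represent the basic classes by half-lines in Borel--Moore homology, and they push the Varchenko--Gelfand relations forward from the real locus of a central unimodular arrangement. For hyperplanes, chambers serve in a similar way as Borel--Moore cycles for the top cohomology, see \cite[\S2]{Yos}. What we add is the use of the Varchenko--Gelfand basis on all fibers at once, which removes the need for unimodularity and for covers. Our comparison of subcomplexes with open sets is a variant of Salvetti's theorem inside a convex set, for which see \cite{DDP}. We prove it by a local-to-global argument in the manner of McCord \cite{McC}.

\bigskip

Section \ref{sec:setup} contains the definitions. In Section \ref{sec:gen} we construct the generators and prove the splitting. Section \ref{sec:sub} computes their restrictions to the subcomplexes. Section \ref{sec:ring} deduces the three statements and ends with an example.

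\section{Toric arrangements}\label{sec:setup}

We mostly keep the notation of \cite{CD23}. Coefficients are integers unless stated otherwise.

\subsection{Hypertori and layers}

Let $V=\R^d$, $\Gamma=\Z^d$ and $T_c=V/\Gamma$. We identify $T_c\times V$ with $T=(\CC^*)^d$ by $(x,v)\mapsto\exp(2\pi i(x+iv))$. A \emph{complexified toric arrangement} is a finite set $\A$ of hypertori $\chi^{-1}(a)$, with $\chi$ a primitive character and $|a|=1$. (A level set of a nonprimitive character is to be replaced by its components.) Every $H\in\A$ is a product $H_c\times X_H$, where $X_H$ is the kernel of a linear form $\alpha_H$ on $V$ and $H_c$ is a translate of the subtorus of $T_c$ tangent to $X_H$. Thus the complement of $\A$ is
\begin{equation}\label{eq:M}
M=M(\A)=\{(x,v)\in T_c\times V\mid \alpha_H(v)\neq0\text{ whenever }x\in H_c\}.
\end{equation}

A \emph{layer} is a component $L$ of the intersection of a subset of $\A$; the empty subset gives $T$. Again $L=L_c\times X_L$, with $L_c$ a translated subtorus and $X_L$ a linear subspace, whose codimension is the rank $\rk L$. We put $\A_L=\{H\in\A\mid L\subseteq H\}$. The arrangement is \emph{essential} if it has a layer of rank $d$.

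Let $\A_0=\{X_H\mid H\in\A\}$. For a nonempty $Z\subseteq T_c$ let $\A[Z]=\{X_H\mid Z\subseteq H_c\}$, and write $\A[L]$ for $\A[L_c]$. Distinct parallel hypertori are disjoint, so we may regard $\A[Z]$ as a subset of $\A$. By \eqref{eq:M}, the fiber of $M\to T_c$ over $x$ is the union of the chambers of $\A[x]$.

\begin{choice}\label{choice}
We fix a total order on $\A$, a coorientation of each $H_c$ in $T_c$, and a chamber $B$ of $\A_0$. We take every $\alpha_H$ to be negative on $B$.
\end{choice}

\subsection{No-broken-circuit sets}

Let $\Hc$ be a finite ordered set of real linear hyperplanes, each with a chosen positive side, and let $\Tc(\Hc)$ be its set of chambers. A subset $\{H_1<\dots<H_r\}$ is a \emph{no-broken-circuit set} if each $H_j$ is the first element of $\Hc$ that contains $H_j\cap\dots\cap H_r$. This is a standard reformulation of the usual definition. Such sets are independent, and their family $\nbc(\Hc)$ is closed under taking subsets. For $S\subseteq\Hc$ let $h_S\in\Z^{\Tc(\Hc)}$ be the indicator function of the set of chambers lying on the positive side of every $H\in S$.

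\begin{Lem}[Varchenko--Gelfand \cite{VG}]\label{lem:VG}
The functions $h_S$ with $S\in\nbc(\Hc)$ form a basis of $\Z^{\Tc(\Hc)}$.
\end{Lem}

\begin{proof}
We use induction on $|\Hc|$, the empty case being clear. Let $H$ be the last hyperplane, let $\Hc'=\Hc\setminus\{H\}$, and let $\Hc''$ be the arrangement induced on $H$. Label each element of $\Hc''$ by the first element of $\Hc'$ that cuts it out; it inherits an order and a positive side from its label. By the definition above,
\[
\nbc(\Hc)=\nbc(\Hc')\sqcup\{S\cup\{H\}\mid S\in\nbc(\Hc'')\}.
\]
Taking the jump of a function across $H$ is a homomorphism $\Z^{\Tc(\Hc)}\to\Z^{\Tc(\Hc'')}$ with kernel $\Z^{\Tc(\Hc')}$, and it sends $h_{S\cup\{H\}}$ to $h_S$. So the first family gives a basis of the kernel, and the second maps to a basis of the target.
\end{proof}

\begin{df}
An \emph{independent pair} $(S,L)$ consists of a set $S\subseteq\A$ whose forms $\alpha_H$ are linearly independent, and of a component $L$ of $\bigcap S$. It is an \emph{nbc pair} if $S\in\nbc(\A[L])$.
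\end{df}

\begin{Rem}\label{rem:local}
For $x\in T_c$, the map $(S,L)\mapsto S$ is a bijection from the nbc pairs with $x\in L_c$ to $\nbc(\A[x])$ (compare \cite[\S2.4]{BR}). Indeed, an independent $S\subseteq\A[x]$ determines $L$ as the component through $(x,0)$. The nbc condition on $S$ involves only the hyperplanes of $\A[x]$ that contain $X_L$, and these form $\A[L]$.
\end{Rem}

\subsection{Toric Salvetti complex}

Suppose that $\A$ is essential. The sets $H_c$ lift to a periodic hyperplane arrangement in $V$, whose faces $K$ are relatively open polytopes. We write $\A[K]$ for the arrangement attached to the image of $K$ in $T_c$. By \eqref{eq:M}, the preimage of $M$ in $V\times V$ is partitioned into the relatively open convex sets $K\times C$, with $C\in\Tc(\A[K])$. We call them \emph{strata}, and order them by
\[
K'\times C'\le K\times C\quad\text{if}\quad K\subseteq\overline{K'}\text{ and }C\subseteq C'.
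\]
This is the Salvetti poset of the periodic arrangement.

\begin{df}\label{df:sal}
Let $Y$ be a layer and $F$ a face of $\A_0$. Let $\widetilde Y\subseteq V$ be an affine subspace lifting $Y_c$, with stabilizer $\Gamma_Y\subseteq\Gamma$. Let $Q_{Y,F}$ be the set of pairs $(G,K\times C)$, consisting of a face of the periodic arrangement and a stratum, such that
\[
G\subseteq\overline K\cap\widetilde Y\quad\text{and}\quad F\subseteq\overline C .
\]
We set $(G',\sigma')\le(G,\sigma)$ if $G\subseteq\overline{G'}$ and $\sigma'\le\sigma$. With $|\cdot|$ denoting the order complex, put
\[
\Sc_{Y,F}=|Q_{Y,F}|/\Gamma_Y,\qquad\Sal(\A)=\Sc_{T,\{0\}},
\]
and let $\varphi_{Y,F}\colon\Sc_{Y,F}\to\Sal(\A)$ be the inclusion.
\end{df}

\begin{Rem}
These are the complexes of \cite[\S2.7]{CD23}. There $\Sal(\A)$ is the nerve of a Grothendieck construction, whose objects are a face $G$ in $T_c$ together with an element of the Salvetti poset of $\A[G]$. Once $G$ is lifted to $V$, such an element is a stratum $K\times C$ with $G\subseteq\overline K$, and the morphisms lift uniquely to the order relations above. The subcomplex $\Sc_{Y,F}$ is defined there for $F$ spanning $X_Y$. It requires $G$ to lie in $Y_c$, and $C$ to contain a chamber of $\A[G]$ whose closure contains $F$. The last condition is equivalent to $F\subseteq\overline C$.
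\end{Rem}

\section{Geometric generators}\label{sec:gen}

In this section $\A$ need not be essential. We work with Borel--Moore homology $\BM_*$, the homology of locally finite chains, and use only its formal properties \cite[Chapter V]{Bre}. All subsets of $T$ below are locally closed and polyhedral, and $V$ is oriented once and for all.

A class can be restricted to an open subset or pushed forward from a closed subset. It can also be multiplied by a nonempty open convex set $C\subseteq V$, and this is an isomorphism $\BM_k(Z)\to\BM_{k+d}(Z\times C)$. The three operations are compatible with each other, with cap products (up to sign), and with the long exact sequence of a closed subset and its complement. For an open $U\subseteq T$ we identify $H^k(U)$ with $\BM_{2d-k}(U)$ by Poincar\'e duality.

\subsection{The generators $\omega_{S,L}$}

For an independent pair $(S,L)$ put
\[
V_S=\{v\in V\mid\alpha_H(v)>0\text{ for all }H\in S\},\qquad
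\Sigma_{S,L}=(L_c\times V_S)\cap M .
\]
The set $\Sigma_{S,L}$ is open in $L_c\times V$. It is also closed in $M$, because by \eqref{eq:M} it does not change when $>$ is replaced by $\ge$. It is cooriented by the ordered list of the coorientations of the $H_c$, $H\in S$.

\begin{df}
Let $\omega_{S,L}\in H^{|S|}(M)$ be the class dual to the closed cooriented submanifold $\Sigma_{S,L}$. We write $\Sigma_H$ and $\omega_H$ when $(S,L)=(\{H\},H)$, and we let $\omega_S$ be the product of the $\omega_H$, $H\in S$, in increasing order.
\end{df}

For independent $S$, the hypersurfaces $\Sigma_H$ with $H\in S$ meet transversally, in the disjoint union of the $\Sigma_{S,L}$. Hence
\begin{equation}\label{eq:sum}
\omega_S=\sum_{L}\omega_{S,L},
\end{equation}
where $L$ runs over the components of $\bigcap S$.

Any cycle in $L_c$ can be multiplied by the cone $V_S$ in the same way. We need this construction locally as well. For $Z\subseteq T_c$ and an open $D\subseteq V$, put $M_{Z,D}=M\cap(Z\times D)$.

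\begin{df}
Let $\gamma^{Z,D}_{S,L}$ be the composite
\begin{multline*}
\BM_k(L_c\cap Z)\to\BM_{k+d}\big((L_c\cap Z)\times V\big)\\
\to\BM_{k+d}\big((L_c\times V_S)\cap M_{Z,D}\big)\to\BM_{k+d}(M_{Z,D})
\end{multline*}
of the product with $V$, an open restriction and a closed pushforward. In short, it sends $z$ to $(z\times V_S)\cap M_{Z,D}$. For $Z=T_c$ and $D=V$ we write $\gamma_{S,L}\colon H_k(L_c)\to H^{d-k}(M)$.
\end{df}

We orient $L_c$ so that the orientation of $L_c\times V$ matches the coorientation of $\Sigma_{S,L}$. Then $\omega_{S,L}=\gamma_{S,L}[L_c]$. For fixed $S$, the various $L_c$ are translates of one another as oriented manifolds. For homogeneous $\lambda\in H^*(T)=H^*(T_c)$, compatibility with cap products gives
\begin{equation}\label{eq:cap}
\lambda\,\omega_{S,L}=\pm\gamma_{S,L}\big(\lambda|_{L_c}\frown[L_c]\big).
\end{equation}

\subsection{Splitting along the layers}

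\begin{Prop}\label{prop:split}
Let $D\subseteq V$ be an open convex set that meets $\bigcap_{H\in\A}X_H$. For every locally closed polyhedral $Z\subseteq T_c$, the maps $\gamma^{Z,D}_{S,L}$ define an isomorphism
\[
\gamma^{Z,D}\colon\bigoplus_{(S,L)\text{ nbc pair}}\BM_k(L_c\cap Z)\longrightarrow\BM_{k+d}(M_{Z,D}).
\]
\end{Prop}

\begin{proof}
We use induction on the number of layers $L$ with $L_c\cap Z\neq\emptyset$. If there are none, $Z$ is empty. Otherwise let $Y$ be such a layer, minimal under inclusion, and put $Z'=Z\cap Y_c$. The maps $\gamma^{Z',D}$, $\gamma^{Z,D}$ and $\gamma^{Z\setminus Z',D}$ form a morphism of long exact sequences, and the last one is an isomorphism by induction. By the five lemma it suffices to treat $Z'$.

By minimality, $Y$ is the smallest layer through $(x,0)$ for every $x\in Z'$, so $\A[x]=\A[Y]$. Thus $M_{Z',D}$ is the disjoint union of the sets $Z'\times(C\cap D)$, with $C\in\Tc(\A[Y])$. Each $C\cap D$ is open and convex, and it is nonempty because $\overline C$ contains $\bigcap_{H\in\A}X_H$. On the other side, $L_c\cap Z'$ equals $Z'$ if $Y\subseteq L$ and is empty otherwise. By Remark \ref{rem:local}, the map $\gamma^{Z',D}$ is therefore
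\[
\BM_k(Z')\otimes\Z^{\nbc(\A[Y])}\to\BM_k(Z')\otimes\Z^{\Tc(\A[Y])},\qquad z\otimes S\mapsto z\otimes h_S .
\]
This is an isomorphism by Lemma \ref{lem:VG}.
\end{proof}

\section{Cohomology of subcomplexes}\label{sec:sub}

From now on $\A$ is essential.

\subsection{Open models}

Let $Y$ and $F$ be as in Definition \ref{df:sal}, and put $\widetilde N=\widetilde Y+(-\varepsilon,\varepsilon)^d$. The faces are locally finite and $\widetilde Y/\Gamma_Y$ is compact. So we can take $\varepsilon>0$ small enough that every closed face meeting $\widetilde N$ meets $\widetilde Y$, and that $N_Y=\widetilde N/\Gamma_Y$ embeds in $T_c$. Since a lifted layer is a union of closed faces, every layer $L$ satisfies
\begin{equation}\label{eq:thin}
L\cap Y=\emptyset\quad\Longrightarrow\quad L_c\cap N_Y=\emptyset .
\end{equation}

\begin{df}
Let $D_F\subseteq V$ be the open convex set on which every $\alpha_H$ that does not vanish on $F$ has the same sign as on $F$. Put
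\[
U_{Y,F}=M\cap(N_Y\times D_F).
\]
In particular $U_{T,\{0\}}=M$.
\end{df}

\begin{Lem}\label{lem:model}
There are maps $\iota_{Y,F}\colon\Sc_{Y,F}\to U_{Y,F}$ that induce isomorphisms in homology and cohomology. Writing $\iota$ for $\iota_{T,\{0\}}$, the maps $\iota\circ\varphi_{Y,F}$ and $\iota_{Y,F}$ are homotopic in $M$.
\end{Lem}

\begin{proof}
Put $Q=Q_{Y,F}$ and $\Omega=\widetilde N\times D_F$. A stratum $K\times C$ meets the convex set $\Omega$ exactly when $\overline K$ meets $\widetilde Y$ and $F\subseteq\overline C$, that is, when it occurs in $Q$. These strata form an order ideal $I$. Choose points $p_\sigma\in\sigma\cap\Omega$ for $\sigma\in I$, equivariantly under $\Gamma_Y$. Let $f\colon|Q|\to\Omega$ be affine on simplices, with $f(G,\sigma)=p_\sigma$.

Since $\sigma\le\tau$ implies $\tau\subseteq\overline\sigma$, the map $f$ sends each open simplex into the least stratum occurring among its vertices. Hence $f$ descends to a map $\iota_{Y,F}\colon\Sc_{Y,F}\to U_{Y,F}$. Strata are convex, so any other equivariant choice of points $p_\sigma\in\sigma$ gives a map that is linearly homotopic to it in $M$. Applied to the choice made for $\iota$, this proves the last claim.

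For an order ideal $J\subseteq I$ put
\[
Q_J=\{(G,\sigma)\in Q\mid\sigma\in J\},\qquad O_J=\Omega\cap\bigcup_{\sigma\in J}\sigma .
\]
The set $O_J$ is open, because all points near a point of $\sigma$ lie in strata below $\sigma$. Both $|Q_J|$ and $O_J$ respect unions and intersections of ideals. We claim that $f\colon|Q_J|\to O_J$ is a homology isomorphism.

Suppose first that $J$ has a greatest element $\sigma$. Then $O_J$ is star-shaped about $p_\sigma$. For $\tau=K\times C\in J$, let $g(\tau)$ be the face whose closure is $\overline K\cap\widetilde Y$. The inequalities
\[
(G,\tau)\ \ge\ (g(\tau),\tau)\ \le\ (g(\sigma),\sigma)
\]
compare three order-preserving maps $Q_J\to Q_J$. Comparable maps are homotopic, so $|Q_J|$ is contractible too, and the claim holds.

Any other nonempty finite ideal is the union of two smaller ones. So the claim follows for all finite $J$ by induction and Mayer--Vietoris. It follows for $I$, the directed union of its finite ideals, by passing to the limit.

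Thus $f$ induces a quasi-isomorphism between the singular chains of $|Q|$ and of $O_I$. These are complexes of free $\Z[\Gamma_Y]$-modules, so it is an equivariant chain homotopy equivalence. It therefore descends to a chain homotopy equivalence for the quotients $\Sc_{Y,F}$ and $U_{Y,F}$.
\end{proof}

We identify $H^*(\Sal(\A))$ with $H^*(M)$ through $\iota$. Then $\varphi^*_{Y,F}$ becomes restriction to $U_{Y,F}$.

\begin{Rem}\label{rem:same}
This identification agrees with the conventions of \cite[\S5.1]{CD23}, our $B$ being the chamber $B(T)$ chosen there. The $H^*(T)$-module structure there comes from the projection $\Sal(\A)\to T_c$. This is homotopic to the first component of $\iota$, since both lift to $\Gamma$-equivariant maps into $V$.

The class $\omega_H$ there is determined by two conditions. It vanishes on $\Sc_{T,B}$, and it has value $\delta_{H,H'}$ on the oriented square formed by the four elements $(G,\sigma)$, for a face $G$ of codimension one lying over $H'_c$. Our $\omega_H$ satisfies the first condition because $\Sigma_H$ misses $U_{T,B}=T_c\times B$. The image of the square under $\iota$ misses $\Sigma_H$ if $H\neq H'$. It crosses $\Sigma_{H'}$ once, at the vertex $p_{G\times C}$ with $\alpha_{H'}>0$ on $C$. So the second condition holds when the coorientations in Choice \ref{choice} are taken to match the orientations of the squares.
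\end{Rem}

\subsection{Restriction of cycles}

\begin{df}
For a layer $Y$ and an independent $S\subseteq\A$, put $S_Y=S\cap\A_Y$, and let $Y_S$ be the component of $\bigcap S_Y$ that contains $Y$. Thus $Y_S$ is the smallest layer of the arrangement $S$ containing $Y$. It is denoted $\overline Y$ in \cite{CD23}.
\end{df}

\begin{Lem}\label{lem:res}
Suppose that $F$ spans $X_Y$, and put $U=U_{Y,F}$.
\begin{itemize}
\item[(1)] We have $U=M(\A_Y)\cap(N_Y\times D_F)$.
\item[(2)] Let $(S,L)$ be an independent pair and $z\in H_*(L_c)$. If $L\subseteq Y_S$ and $\alpha_H>0$ on $F$ for all $H\in S\setminus S_Y$, then
\[
\gamma_{S,L}(z)|_U=\gamma_{S_Y,Y_S}(j_*z)|_U,
\]
where $j\colon L_c\to(Y_S)_c$ is the inclusion. Otherwise $\gamma_{S,L}(z)|_U=0$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $H\in\A\setminus\A_Y$. If $\alpha_H$ vanishes on $F$, it vanishes on $X_Y$. Then $H$ misses $Y$, and $H_c$ misses $N_Y$ by \eqref{eq:thin}. If $\alpha_H$ does not vanish on $F$, it keeps its sign on $D_F$. In both cases $H$ misses $N_Y\times D_F$, which proves (1).

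The same alternative shows that $L_c\times V_S$ misses $U$ unless $\alpha_H>0$ on $F$ for all $H\in S\setminus S_Y$. It also misses $U$ if $L\not\subseteq Y_S$, by \eqref{eq:thin}, since $L$ and $Y$ then lie in different components of $\bigcap S_Y$. In the remaining case $V_S\cap D_F=V_{S_Y}\cap D_F$, so $(z\times V_S)\cap U$ and $(z\times V_{S_Y})\cap U$ are the same cycle.
\end{proof}

\section{The cohomology ring}\label{sec:ring}

\subsection{Injectivity and characterization of the generators}

\begin{Thm}\label{thm:B}
Let $\A$ be an essential complexified toric arrangement. For every layer $Y$ choose a face $F(Y)$ of $\A_0$ that spans $X_Y$. Then the ring homomorphism
\[
\bigoplus_Y\varphi^*_{Y,F(Y)}\colon H^*(\Sal(\A);\Z)\longrightarrow\bigoplus_YH^*(\Sc_{Y,F(Y)};\Z)
\]
is injective.
\end{Thm}

\begin{proof}
By Proposition \ref{prop:split}, a nonzero class can be written as a sum $\xi=\sum\gamma_{S,L}(z_{S,L})$ over the nbc pairs. Choose an nbc pair $(R,Y)$ with $z_{R,Y}\neq0$ and $|R|$ as large as possible. We show that $\xi$ is nonzero on $U=U_{Y,F(Y)}$.

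The set $D_{F(Y)}$ meets $X_Y$. By Lemma \ref{lem:res}(1), Proposition \ref{prop:split} for the arrangement $\A_Y$ therefore splits $H^*(U)$ into summands $\BM_*(L'_c\cap N_Y)$, one for each nbc pair $(S',L')$ of $\A_Y$. If $(S,L)$ is an nbc pair of $\A$ and $L\subseteq Y_S$, then $(S_Y,Y_S)$ is an nbc pair of $\A_Y$, because $S_Y\subseteq S$ and $\A[Y_S]\subseteq\A[L]$. By Lemma \ref{lem:res}(2), the class $\gamma_{S,L}(z_{S,L})|_U$ is either zero or lies in the summand of this pair.

So a term of $\xi$ can contribute to the summand of $(R,Y)$ only if $R\subseteq S$ and $L\subseteq Y$. Maximality of $|R|$ then forces $(S,L)=(R,Y)$. Hence the component of $\xi|_U$ in this summand, which is $H_*(Y_c)$, equals $z_{R,Y}\neq0$.
\end{proof}

As in \cite{CD23}, let $\Gc_S$ be the group of components of $\{t\in T\mid tH=H\text{ for all }H\in S\}$. It acts on the layers of the arrangement $S$.

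\begin{Prop}\label{prop:A}
Let $(S,L)$ be an independent pair. For every layer $Y$ and every face $F$ of $\A_0$ that spans $X_Y$, the integer class $\omega_{S,L}$ satisfies:
\begin{itemize}
\item[(i)] if $L\subseteq Y_S$, then $|\Stab_{\Gc_S}(Y_S)|\cdot\varphi^*_{Y,F}(\omega_{S,L})=\varphi^*_{Y,F}(\omega_S)$;
\item[(ii)] if $L\not\subseteq Y_S$, then $\varphi^*_{Y,F}(\omega_{S,L})=0$.
\end{itemize}
It is the only class in $H^{|S|}(\Sal(\A);\Q)$ with these properties.
\end{Prop}

\begin{proof}
Part (ii) is contained in Lemma \ref{lem:res}(2). Let $L$ and $L'$ be components of $\bigcap S$ inside $Y_S$. Then $L_c$ and $L'_c$ are oriented translates within the connected torus $(Y_S)_c$, so they are homologous there. By the same lemma, $\omega_{S,L}$ and $\omega_{S,L'}$ have the same restriction. Now \eqref{eq:sum} and (ii) give $\varphi^*_{Y,F}(\omega_S)=m\,\varphi^*_{Y,F}(\omega_{S,L})$, where $m$ is the number of components of $\bigcap S$ inside $Y_S$.

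The group $\Gc_S$ permutes the components of $\bigcap S$ simply transitively, and $tL\subseteq Y_S$ holds exactly when $tY_S=Y_S$. Hence $m=|\Stab_{\Gc_S}(Y_S)|$, which proves (i). Uniqueness follows from Theorem \ref{thm:B}, tensored with $\Q$.
\end{proof}

Together with Remark \ref{rem:same}, this shows that our classes $\omega_{S,L}$ are exactly those of Callegaro and Delucchi.

\subsection{Generation}

\begin{Thm}\label{thm:C}
Let $\A$ be an essential complexified toric arrangement in $T$. The classes $\omega_{S,L}$ of the nbc pairs generate $H^*(\Sal(\A);\Z)$ as a module over $H^*(T;\Z)$. More precisely,
\[
H^*(\Sal(\A);\Z)=\bigoplus_{(S,L)\text{ nbc pair}}H^*(T;\Z)\,\omega_{S,L},
\]
and the summand of $(S,L)$ is isomorphic to $H^{*-\rk L}(L;\Z)$.
\end{Thm}

\begin{proof}
A subtorus is a direct factor, so $H^*(T_c)\to H^*(L_c)$ is onto. Cap product with $[L_c]$ is an isomorphism $H^*(L_c)\to H_*(L_c)$. By \eqref{eq:cap}, the module $H^*(T)\,\omega_{S,L}$ is therefore the image of $\gamma_{S,L}$. Now apply Proposition \ref{prop:split} with $Z=T_c$ and $D=V$.
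\end{proof}

In particular the cohomology is free abelian, with Poincar\'e polynomial $\sum_{(S,L)}t^{\rk L}(1+t)^{d-\rk L}$. So the two facts from \cite{dD15} and \cite{Loo,DP} that \cite{CD23} takes as input are consequences of the proof.

\begin{es}
In $(\CC^*)^2$ let $\A$ consist of $H_1=\{z_1z_2=1\}$ and $H_2=\{z_1=z_2\}$, which meet at $P=(1,1)$ and $P'=(-1,-1)$. There is one nbc pair for each of the five layers, and the Poincar\'e polynomial is $1+4t+5t^2$. The classes $\omega_{\A,P}$ and $\omega_{\A,P'}$ are dual to two copies of the quadrant $V_\A$, and their sum is $\omega_{H_1}\omega_{H_2}$.

Let $F$ be one of the two rays in $X_{H_1}$. If $\alpha_{H_2}<0$ on $F$, both classes vanish on $\Sc_{H_1,F}$. If $\alpha_{H_2}>0$ on $F$, both restrict to the class dual to a half-plane over a point of $(H_1)_c$, which generates $H^2(\Sc_{H_1,F})\cong\Z$. Then $\omega_{H_1}\omega_{H_2}$ restricts to twice a generator, in accordance with Proposition \ref{prop:A}(i). The two classes are told apart by $\Sc_{P,\{0\}}$, on which only $\omega_{\A,P}$ is nonzero.
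\end{es}

\end{document}
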